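# The Sample Complexity of Differentially Private PCA and Spiked Covariance Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how many observations are needed to estimate the principal subspace of a Gaussian spiked covariance matrix under differential privacy. The result covers every dimension, signal strength and Schatten norm, every rank up to half the dimension, and both pure and approximate privacy. It requires no bound on the condition number, and privacy holds on every data set. Earlier upper bounds lose logarithmic factors, including a factor $\sqrt{\log(1/\delta)}$. We show that $\delta$ enters only through an additive term, which we identify. We also determine the sample complexity of spiked covariance estimation. The estimators are not computationally efficient.

## 1 Introduction

Principal component analysis (PCA) is often applied to records that describe individuals, and the fitted subspace can reveal information about them. Differential privacy (Dwork et al., 2006) limits this leakage at some cost in accuracy. Cai, Xia and Zha (2024) studied this cost in the spiked covariance model. They obtained rates up to logarithmic factors, with a privacy guarantee that relies on the model being correct. This paper finds the exact order of the cost under the usual worst-case guarantee.

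### 1.1 Problem formulation

Let $X_1,\dots,X_n$ be i.i.d. $\mathcal N(0,\Sigma)$, where
$$\Sigma=U\Lambda U^\top+\sigma^2I_p,\qquad U^\top U=I_r,\qquad \Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_r),\qquad 2r\le p .$$
Let $\Theta$ be the set of such matrices with $\lambda_1\ge\dots\ge\lambda_r\ge\lambda$, and let $\Theta_\kappa$ be the subset with $\lambda_1\le\kappa\lambda$. As in the main results of Cai, Xia and Zha, $r$, $\lambda$ and $\sigma^2$ are known. Put
$$P=UU^\top,\qquad \theta=\frac{\lambda}{\sigma^2},\qquad s=\frac{\sqrt{1+\theta}}{\theta}\asymp\frac{\sigma^2}{\lambda}+\sqrt{\frac{\sigma^2}{\lambda}} .$$

An algorithm $M$ is $(\varepsilon,\delta)$-DP if $\mathbb P(M(X)\in E)\le e^\varepsilon\,\mathbb P(M(X')\in E)+\delta$ for all events $E$ and **all** $X,X'\in(\mathbb R^p)^n$ that differ in one record. Throughout, $0<\varepsilon\le1$.

We write $\|\cdot\|_q$ for the Schatten-$q$ norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the cases $q=\infty,2,1$. Let $n_q^*(\alpha)$ be the least $n$ for which some $(\varepsilon,\delta)$-DP algorithm returns a rank-$r$ projector $\widetilde P$ with
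$$\mathbb P\big(\|\widetilde P-P\|_q\le\alpha r^{1/q}\big)\ge0.9\quad\text{for every }\Sigma\in\Theta .$$
The letters $c,C$ denote positive absolute constants that may change from line to line.

### 1.2 Main contribution

Define
$$N(\alpha)=\frac{s^2p}{\alpha^2}+\frac{s\,p\sqrt r}{\alpha\varepsilon}+r+\frac1\varepsilon\min\Big\{\log\frac\varepsilon\delta,\ pr\log\frac1\alpha\Big\}.$$
We prove that
$$n_q^*(\alpha)\asymp N(\alpha)\qquad\text{for all } q\in[1,\infty],\quad 0<\alpha\le c,\quad 0\le\delta\le c\varepsilon/\sqrt{pr}. \tag{1}$$
The upper bound holds for all $\delta\le\varepsilon/2$. In particular, for $\delta$ as in (1), once $n\ge Cr$ and $n\varepsilon\ge C\log(\varepsilon/\delta)$, the best attainable accuracy is of order
$$\Big(\frac{\sigma^2}{\lambda}+\sqrt{\frac{\sigma^2}{\lambda}}\Big)\Big(\sqrt{\frac pn}+\frac{p\sqrt r}{n\varepsilon}\Big)\wedge1, \tag{2}$$
with no logarithmic factor and no dependence on $\lambda_1$.

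For estimating $\Sigma\in\Theta_\kappa$ to Schatten-$q$ error $\alpha\lambda r^{1/q}$, with $\kappa\ge2$ fixed, the sample complexity in the same range is of order
$$N_\Sigma(\alpha)=N(\alpha)+\frac r{\alpha^2}+\frac{r^{3/2}}{\alpha\varepsilon}.$$

The upper bounds use two ideas. First, we privatize a noisy estimator by comparing its output densities over all subsamples of size at least $n/2$. The cost is governed by the Gaussian width of the set of subsample estimates, and $\delta$ is exponentially small in $n\varepsilon$. Second, we remove the large eigenvalues of the remaining error by private corrections of geometrically decreasing rank. All corrections aim at the same sample covariance matrix, so the statistical error does not accumulate.

### 1.3 Related work

The expression (2) is due to Cai, Xia and Zha (2024). Their estimator is private with high probability under the model, against replacement of a record by an independent copy. Its privacy term has the extra factor $\sqrt{(1+r^{-1}\log n)\log(1/\delta)}$, and its error bound grows with $\lambda_1/\lambda_r$. Their lower bound needs $\delta\le e^{-\Omega(pr)}$. Li, Cai, Xia and Zhang (2024) treat the federated problem and prove a van Trees lower bound for the squared Frobenius risk.

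Under worst-case privacy, the rank-one problem was studied by Liu, Kong, Jain and Oh (2022), and without an eigengap by Ene and Nguyen (2026) and Gu et al. (2026). The closest result for general rank is that of Düngler and Sanyal (2026), which improves their 2025 paper. Their efficient algorithm attains the Frobenius version of (2), up to polylogarithmic factors and a factor $\sqrt{(\lambda_1+\sigma^2)/(\lambda_r+\sigma^2)}$. Their guarantee for the underlying Oja iteration assumes $n\gtrsim pr^{3/2}/\varepsilon$. Their algorithms also apply beyond Gaussian data. Singhal and Steinke (2021) treat the case of little or no noise.

Several of our tools have precedents.

- Lemma 1 is a restricted exponential mechanism with a volume test, as in Brown et al. (2021), Asi, Ullman and Zakynthinou (2023) and Hopkins et al. (2023). Scores based on deleting records appear in Fang, Dong and Yi (2022) and Linder et al. (2025). Afzali, Ashtiani and Smith (2026) study black-box privatization in high dimensions.
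- Releasing a covariance through synthetic Gaussian samples follows Alabi et al. (2023) and Brown, Hopkins and Smith (2023); see also Zare Moayedi, Yassaee and Ebrahimi (2026). Their bounds carry logarithmic factors. Private preconditioning is due to Kamath et al. (2019).
- The lower bound combines the score attack (Cai, Wang and Zhang, 2023) with Gaussian isoperimetry, and uses a packing argument in the style of Hardt and Talwar (2010).

### 1.4 Organization of the paper

Section 2 describes the mechanisms. Sections 3 and 4 state the upper and lower bounds. Section 5 lists what remains open, and Section 6 collects technical lemmas. All proofs are in the appendices.

## 2 Methodology: Subset Mechanism and Stability

Let $\mathcal T=\{T\subset[n]:|T|\ge n/2\}$ and $\widehat\Sigma_T=|T|^{-1}\sum_{i\in T}X_iX_i^\top$. The standard Gaussian measure on a Euclidean space is $\gamma$.

Let $\|A\|_{(k)}$ be the Euclidean norm of the $k$ largest singular values of $A$. Let $\mathcal Z_k$ be the set of symmetric $p\times p$ matrices of rank at most $k$ and Frobenius norm at most 1. For symmetric $E$, put
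$$\Psi_t(E)=\min_{\|G\|\le t}\|E-G\|_F=\Big(\sum_j(|\lambda_j(E)|-t)_+^2\Big)^{1/2}.$$
Note that $\|E\|_{(k)}\le t\sqrt k+\Psi_t(E)$.

### 2.1 Private estimation by the subset mechanism

Suppose that each $T\in\mathcal T$ is assigned a function $f_T\ge0$ on a fixed Euclidean space, with $\int f_T\le1$. We require that $f_T$ depend, measurably, only on $(X_i)_{i\in T}$.

**Lemma 1 (subset mechanism).** *If $n\varepsilon\ge C$, there is an $(\varepsilon,\varepsilon e^{-cn\varepsilon})$-DP algorithm with the following property. On every data set for which*
$$0<\int\max_Tf_T\le e^{n\varepsilon/50}\int\min_Tf_T,$$
*it aborts with probability at most $e^{-n\varepsilon/50}$. Otherwise its output has density at most $2\max_Tf_T/\int\min_Tf_T$.*

The next lemma verifies this condition for nearly Gaussian families. Its change of variables is used only in the analysis and may depend on $\Sigma$.

**Lemma 2.** *Let $n\varepsilon\ge C$ and fix a data set. Suppose that, after an invertible affine change of variables $y\leftrightarrow G$,*
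$$f_T(y)\,dy=e^{\ell_T(G)}\mathbf 1\{G\in\mathcal C_T\}\,\gamma(dG),\qquad \mathcal C_-\subset\mathcal C_T\subset\mathcal C_+,\qquad\gamma(\mathcal C_-)\ge\tfrac34 .$$
*Suppose also that, for some $b,d>0$, every $\ell_T$ is $b$-Lipschitz on $\mathcal C_+$ and*
$$\mathbb E_\gamma|\ell_T|\le b+b^2,\qquad \mathbb E_\gamma\max_T|\ell_T|\le b\sqrt d+b^2,\qquad b\sqrt{n\wedge d}+b^2\le cn\varepsilon. \tag{3}$$
*Let $\gamma(\mathcal A)\ge1/2$. Then, with probability at least $1-e^{-cn\varepsilon}$, the subset mechanism returns a point with $G\in\mathcal C_+$ and $\mathrm{dist}(G,\mathcal A)\le2\sqrt{n\varepsilon}$.*

### 2.2 Stability analysis

Put $\rho=1+\sqrt{pr/n}$. Let $\widehat P_T$ be the top-$r$ spectral projector of $\widehat\Sigma_T$, with ties broken measurably.

**Lemma 3.** *Let $\Sigma\in\Theta$, $n\ge Cr$ and $\theta\ge C(1+p/n)$. With probability at least $1-e^{-cn}$, all $T\in\mathcal T$ satisfy*
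$$\|\widehat P_T-P\|_F\le Cs\rho,\qquad \|\widehat P_T-P\|\le\rho_\infty:=Cs\big(1+\sqrt{p/n}\big).$$

For covariance matrices we allow any $1\le r\le p$ and $\sigma\ge0$. Let $\mathcal S$ be the set of positive definite matrices $\sigma^2I+M$ with $M\succeq0$ and $\mathrm{rank}(M)\le r$. Fix a dense sequence in $\mathcal S$, and let $K_0$ be the constant of Lemma 7. Define $S_T$ as the first term $S$ for which $W=S^{-1/2}\widehat\Sigma_TS^{-1/2}$ satisfies
$$K_0^{-1}I\prec W\prec K_0I,\qquad \|W-I\|_{(2r)}<2K_0\rho. \tag{4}$$
If there is none, take the first term of the sequence. Put $K_1=K_0^2$ and $K=2K_1^2$.

**Lemma 4.** *Let $\Sigma\in\mathcal S$ and $n\ge Cp$. With probability at least $1-e^{-cn}$, all $T\in\mathcal T$ satisfy $K_1^{-1}\Sigma\preceq S_T\preceq K_1\Sigma$, and $\Delta_T=I-\Sigma^{1/2}S_T^{-1}\Sigma^{1/2}$ has rank at most $2r$ and $\|\Delta_T\|_F\le C\rho$.*

We apply the subset mechanism to two families. For a small constant $c_0$, let
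$$m=c_0\min\{(n\varepsilon)^2/(pr),\ n\varepsilon\}.$$

**Projector family.** On symmetric matrices with the Frobenius inner product, $f_T$ is the density of $\mathcal N(\widehat P_T,\tau^2I)$ with $\tau=s/\sqrt m$, multiplied by $\mathbf 1\{\|y-\widehat P_T\|\le8\tau\sqrt p+\rho_\infty\}$.

**Sample family.** Round $m$ down to an integer. On $\mathbb R^{p\times m}$, $f_T$ is the density of $m$ independent $\mathcal N(0,S_T)$ columns, multiplied by $\mathbf 1\{(2K_1)^{-1}S_T\preceq YY^\top/m\preceq2K_1S_T\}$.

In both cases we will take $d=pr$ and $b=C\sqrt m\,\rho$, with $C$ independent of $c_0$. The last condition in (3) then holds for small $c_0$, because
$$\sqrt m\,\rho\sqrt{n\wedge pr}\le2\sqrt{mpr}\le2\sqrt{c_0}\,n\varepsilon,\qquad m\rho^2\le2m(1+pr/n)\le4c_0n\varepsilon. \tag{5}$$

### 2.3 Low-rank correction

Let $x_1,\dots,x_n$ be i.i.d. $\mathcal N(0,\Sigma)$ with $K^{-1}I\preceq\Sigma\preceq KI$, and let $\widehat\Sigma$ be their sample covariance. The procedure $\mathsf{Correct}(B;k,h,t,L,\eta)$ improves a public symmetric matrix $B$ as follows.

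1. Let $B^+$ be $B$ with its eigenvalues clipped to $[K^{-1},K]$. For $Z\in\mathcal Z_{2k}$, let $\mathrm{cl}_Z(x)$ be $x^\top Zx$ clipped to $[\langle B,Z\rangle-L,\langle B,Z\rangle+L]$. Put $g_Z(x)=x^\top Zx-\mathrm{cl}_Z(x)$ and
$$F(Z)=\frac1n\sum_i\mathrm{cl}_Z(x_i)+\mathbb E_{x\sim\mathcal N(0,B^+)}\,g_Z(x).$$
2. Let $\mathcal N_k\subset\mathcal Z_k$ be a fixed $1/64$-net in Frobenius norm, of size at most $e^{Cpk}$. Return $B'\in B+h\mathcal N_k$ with probability proportional to $\exp(-n\eta Q(B')/4L)$, where
$$Q(B')=\sup_{Z\in\mathcal Z_{2k}}\big\{F(Z)-\langle B',Z\rangle-t\|Z\|_*\big\}.$$

**Lemma 5.** *The procedure is $(\eta,0)$-DP. For fixed $k$ and $L\ge1$, the data have the following property with probability at least $1-e^{-20pk}$. Whenever $\eta\le1$, $u>0$,*
$$\|B-\Sigma\|_{(2k)}\le\Delta\le L/4,\qquad \widehat\Sigma-B\in\{G:\|G\|\le t\}+h\mathcal Z_k,$$
*the output satisfies, with probability at least $1-e^{-u}$,*
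$$\Psi_t(\widehat\Sigma-B')\le\frac h{64}+Ce^{-cL}\Big(\Delta+\sqrt{\frac{pk}n}\Big)+\frac{CL(pk+u)}{n\eta}. \tag{6}$$

The event is uniform in $B$, so the same data can be used in successive corrections.

## 3 Upper Bounds with Differential Privacy

We begin with estimation in relative spectral norm, which needs no condition on the spikes.

**Theorem 1.** *Let $1\le r\le p$, $\sigma\ge0$, $0<a\le1$ and*
$$n\ge C\Big(\frac p{a^2}+\frac{p\sqrt r}{a\varepsilon}\Big).$$
*There is an $(\varepsilon,\varepsilon e^{-cn\varepsilon})$-DP estimator $\widetilde\Sigma$ such that, for every $\Sigma\in\mathcal S$, we have $\|\Sigma^{-1/2}\widetilde\Sigma\Sigma^{-1/2}-I\|\le a$ with probability at least $1-e^{-5p}$.*

Taking $r=p$ and $\sigma=0$ covers every nonsingular Gaussian covariance. For that problem, $O(p/a^2+p^{3/2}/(a\varepsilon)+\log(1/\delta)/\varepsilon)$ observations therefore suffice.

**Theorem 2.** *Let $0<\alpha\le1/2$, $0\le\delta\le\varepsilon/2$ and $n\ge CN(\alpha)$. There is an $(\varepsilon,\delta)$-DP rank-$r$ projector $\widetilde P$ such that, for every $\Sigma\in\Theta$, with probability at least $1-e^{-5p}-e^{-cn\varepsilon}\ge0.9$,*
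$$\|\widetilde P-P\|_q\le\alpha r^{1/q}\quad\text{for all }q\in[1,\infty].$$

The normalized loss is at most 2. The same rate therefore holds in expectation whenever $\alpha\ge e^{-5p}+e^{-cn\varepsilon}$.

**Theorem 3.** *Let $\alpha,\delta$ be as in Theorem 2 and $n\ge C_\kappa N_\Sigma(\alpha)$, where $C_\kappa$ depends only on $\kappa$. There is an $(\varepsilon,\delta)$-DP estimator $\widetilde\Sigma$ such that, for every $\Sigma\in\Theta_\kappa$, with probability at least $0.9$,*
$$\|\widetilde\Sigma-\Sigma\|_q\le\alpha\lambda r^{1/q}\quad\text{for all }q\in[1,\infty].$$

## 4 Minimax Lower Bounds with Differential Privacy

### 4.1 A DP-constrained isoperimetric lemma

A bound on mean squared error would not give a constant-probability lower bound in nuclear norm. The next lemma bounds the chance of locating the parameter in any set of small prior mass.

**Lemma 6.** *Let $\mathcal N(0,\Sigma_\Gamma)$, $\Gamma\in\mathbb R^d$, be a smooth family of nonsingular Gaussians whose Fisher information is at most $s^{-2}I_d$. Let $\Gamma\sim\mathcal N(0,\tau^2I_d)$. Let $Y$ be the output of an $(\varepsilon,\delta)$-DP algorithm with finite range, run on $n$ observations. If each set $\mathcal A_y$ has prior mass at most $\zeta$, then*
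$$\mathbb P(\Gamma\in\mathcal A_Y)\le e^d\zeta+\frac{C\tau}s\min\Big\{\sqrt n,\ \frac{n\varepsilon}{\sqrt d}+n\delta\Big\}, \tag{7}$$
$$\mathbb P(\Gamma\in\mathcal A_Y)\le e^{n\varepsilon}(\zeta+\delta/\varepsilon). \tag{8}$$

### 4.2 Minimax lower bounds

**Theorem 4.** *If $0<\alpha\le c$ and $0\le\delta\le c\varepsilon/\sqrt{pr}$, then $n_q^*(\alpha)\ge cN(\alpha)$ for every $q\in[1,\infty]$. This holds even if $\Lambda=\lambda I_r$ is known.*

**Theorem 5.** *Let $\alpha,\delta,q$ be as in Theorem 4 and $\kappa\ge2$. Suppose that an $(\varepsilon,\delta)$-DP estimator satisfies $\|\widetilde\Sigma-\Sigma\|_q\le\alpha\lambda r^{1/q}$ with probability at least $0.9$ for every $\Sigma\in\Theta_\kappa$. Then $n\ge cN_\Sigma(\alpha)$.*

**Remark (pure versus approximate privacy).** Take $\theta=1$ and a small constant $\alpha$. The sample complexity is of order $p\sqrt r/\varepsilon$ when $\varepsilon e^{-p\sqrt r}\le\delta\le c\varepsilon/\sqrt{pr}$, and of order $pr/\varepsilon$ when $\delta=0$. Thus (2), which was known to be a lower bound under pure privacy, is not in general the pure-privacy rate.

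## 5 Discussion

Our estimators range over exponentially many subsets and net points. Whether (1) can be attained in polynomial time is open. The bias correction in $F$ uses the Gaussian law, so we claim no extension to sub-Gaussian data. We have not treated unknown $\sigma^2$ or $\varepsilon>1$. The lower bound needs some restriction on $\delta$, since publishing each record with probability $\delta$ is $(0,\delta)$-DP, but we do not claim that ours is the weakest possible.

## 6 Technical lemmas

Besides the Weyl, Mirsky and Davis–Kahan inequalities, we use these standard facts (Ledoux, 2001; Vershynin, 2018; Candès and Plan, 2011).

- **(F1)** If $\gamma(A)\ge1/2$, then $\gamma\{\mathrm{dist}(G,A)>t\}\le e^{-t^2/2}$. The same bound holds for the probability that a 1-Lipschitz function exceeds its mean by $t$.
- **(F2)** A $d\times m$ standard Gaussian matrix has $\mathbb E\|G\|\le\sqrt d+\sqrt m$. If $m\ge d$, then $\|GG^\top/m-I\|\le C\sqrt{d/m}$, both in expectation and with probability at least $1-e^{-20d}$.
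- **(F3)** For $\eta\le1$, the set $\mathcal Z_k$ contains a Frobenius $\eta$-net of size $(C/\eta)^{Cpk}$. The same bound holds in spectral norm for any set of symmetric matrices of rank at most $k$ and spectral norm at most 1.
- **(F4)** (Gaussian isoperimetry and the coarea formula.) For smooth $f\ge0$, $\int\|\nabla f\|\,d\gamma\ge\int_0^\infty\mathcal I(\gamma\{f>t\})\,dt$, where $\mathcal I\ge0$ and $\mathcal I(v)\ge cv\sqrt{\log(1/v)}$ for $v\le1/2$.
- **(F5)** (Urysohn.) A convex body $\mathcal K\subset\mathbb R^d$ satisfies $\mathrm{vol}(\mathcal K)^{1/d}\le Cd^{-1}\,\mathbb E\sup_{x\in\mathcal K}\langle G,x\rangle$.

**Lemma 7.** *Let $G$ be a $d\times n$ standard Gaussian matrix with $n\ge Cd$. Let $G_T$ consist of its columns in $T$, and put $W_T=G_TG_T^\top/|T|$. There is an absolute constant $K_0$ such that, with probability at least $1-e^{-cn}$, for all $T\in\mathcal T$ and all $k$,*
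$$K_0^{-1}I\prec W_T\prec K_0I,\qquad\|W_T-I\|_{(k)}<K_0\big(1+\sqrt{dk/n}\big).$$

**Lemma 8 (relative perturbation).** *Let $\Sigma\in\Theta$, and let $\widetilde\Sigma$ be symmetric with $\|\Sigma^{-1/2}\widetilde\Sigma\Sigma^{-1/2}-I\|\le a\le\theta/(2+2\theta)$. Then the top-$r$ projector of $\widetilde\Sigma$ is within $3as$ of $P$ in spectral norm.*

**Lemma 9 (purification).** *Let $M$ be $(\varepsilon,\varepsilon e^{-2u})$-DP with at most $e^u$ possible outputs. Replacing its output by a uniformly random one with probability $e^{-u}$ gives a $(2\varepsilon,0)$-DP algorithm.*

Lemma 8 is a form of the relative $\sin\Theta$ theorem (Li, 1998), and Lemma 9 is folklore. We include their short proofs.

## Appendix A. Proofs of Theorems

### A.1 Proof of Theorem 1

After changing constants, we may assume that there are two samples of size $n$, and it suffices to reach error $Ca$. Put
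$$\beta=a^{-1}\max\big\{\sqrt{p/n},\ p\sqrt r/(n\varepsilon)\big\}.$$
We will choose a large constant $L_0$ and then a small constant $c_1\le1$. The constant in the theorem is chosen last, and makes $\beta$ as small as needed.

*Step 1: preconditioning.* Run the subset mechanism with the sample family on the first sample. Here $m\ge Cp$, because $\beta$ is small. Work on the event of Lemma 4 and write $Y=\Sigma^{1/2}G$. Then
$$\ell_T(G)=\tfrac12\langle GG^\top-mI,\Delta_T\rangle+\tfrac m2\big(\mathrm{tr}\,\Delta_T+\log\det(I-\Delta_T)\big).$$
We may take
$$\mathcal C_-=\{I/2\preceq GG^\top/m\preceq2I\},\qquad \mathcal C_+=\{I/K\preceq GG^\top/m\preceq KI\}.$$
The eigenvalues of $I-\Delta_T$ lie in $[K_1^{-1},K_1]$, so the second term of $\ell_T$ has absolute value at most $Cm\rho^2$. The first term is centered, has variance at most $Cm\rho^2$, and is $C\sqrt m\rho$-Lipschitz on $\mathcal C_+$. Uniformly in $T$, its absolute value is at most $C\sqrt r\rho\,\|GG^\top-mI\|$, whose mean is at most $C\sqrt m\rho\sqrt{pr}$. By (5), Lemma 2 applies.

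Take $\mathcal A=\{\|GG^\top/m-I\|\le C\sqrt{p/m}\}$. With probability at least $1-e^{-cn\varepsilon}$, the output has $G\in\mathcal C_+$ and $\|G-G_0\|_F\le2\sqrt{n\varepsilon}$ for some $G_0\in\mathcal A$. Hence $\|GG^\top-G_0G_0^\top\|_F\le C\sqrt{mn\varepsilon}$.

Put $\bar S=YY^\top/m$ and $\Sigma'=\bar S^{-1/2}\Sigma\bar S^{-1/2}$. The eigenvalues of $\Sigma'$ are the reciprocals of those of $GG^\top/m$. Since $|x^{-1}-1|\le K|x-1|$ for $x\ge1/K$,
$$K^{-1}I\preceq\Sigma'\preceq KI,\qquad\Psi_{C\sqrt{p/m}}(\Sigma'-I)\le C\sqrt{n\varepsilon/m}. \tag{9}$$
Also, $\Sigma'-\Sigma_0$ has rank at most $r$, where $\Sigma_0=\sigma^2\bar S^{-1}$ is public.

Multiply the second sample by $\bar S^{-1/2}$. Given $\bar S$, it is i.i.d. $\mathcal N(0,\Sigma')$. Let $\widehat\Sigma$ be its sample covariance. By (F2) we may assume that $\|\widehat\Sigma-\Sigma'\|\le a/100$.

*Step 2: a starting point.* Let $k_0$ be the largest power of 64 not exceeding $\min\{r,c_1n\varepsilon/p\}$. This minimum is at least 1 for small $\beta$. We construct $B_0$ with
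$$\Psi_a(\widehat\Sigma-B_0)\le a\sqrt{k_0}. \tag{10}$$

Suppose first that $c_1n\varepsilon\le pr$. Then $m\ge c_0c_1(n\varepsilon)^2/(2pr)$ and $k_0\ge c_1n\varepsilon/(64p)$. It follows that $\sqrt{p/m}\le C'\beta a$ and $\sqrt{n\varepsilon/m}\le C'\beta a\sqrt{k_0}$, with $C'$ depending only on $c_0,c_1$. By (9), $B_0=I$ satisfies (10).

Suppose next that $c_1n\varepsilon>pr$. Then $m\asymp n\varepsilon$ and $k_0\ge r/64$, and (9) gives $\|\Sigma'-I\|_{(2r)}\le C$. Let $\Pi(B)$ be $\Sigma_0$ plus a best rank-$r$ approximation of $B-\Sigma_0$. Expanding $\|B-\Pi(B)\|_F^2\le\|B-\Sigma'\|_F^2$ and using $\mathrm{rank}(\Pi(B)-\Sigma')\le2r$ gives
$$\|\Pi(B)-\Sigma'\|_F\le2\|B-\Sigma'\|_{(2r)}. \tag{11}$$
Start from $B=\Pi(I)$, whose Frobenius error is at most an absolute constant $C_1$. Put $R_j=2^ja\sqrt{k_0}$, and let $J\ge0$ be least with $R_J\ge C_1$. For $j=J,\dots,1$, set
$$B'=\mathsf{Correct}\big(B;\,2r,\,R_j,\,a/100,\,L_0,\,\varepsilon(2/3)^j/4\big),\qquad B\leftarrow\Pi(B').$$

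Assume that $\|B-\Sigma'\|_F\le R_j$ before step $j$. We have $R_j\le2C_1$, so Lemma 5 applies with $\Delta=R_j$ if $L_0\ge8C_1$. Take $u=20p+j$. Since $\sqrt r\le8\sqrt{k_0}$ and $j(3/2)^j\le C2^j$, the last two terms of (6) total at most
$$(Ce^{-cL_0}+CL_0\beta)R_j\le3R_j/64 .$$
Using $R_j\ge a\sqrt r/4$, we get
$$\|B'-\Sigma'\|_{(2r)}\le R_j/16+2\sqrt{2r}\,a/100\le R_j/4 .$$
By (11), the new error is at most $R_{j-1}$. The final matrix $B_0$ has Frobenius error at most $a\sqrt{k_0}$, which implies (10).

*Step 3: decreasing the rank.* Put
$$k_j=64^{-j}k_0,\qquad h_j=2^{-j}a\sqrt{k_j},\qquad t_0=a,\qquad t_{j+1}=t_j+2^{-j}a .$$
Thus $h_{j+1}=h_j/16$ and $t_j\le3a$. While $k_j>1$, set
$$B_{j+1}=\mathsf{Correct}\big(B_j;\,k_j,\,h_j,\,t_{j+1},\,L_j,\,\varepsilon2^{-j}/4\big),\qquad L_j=L_0(j+1)+28a\sqrt{k_j}.$$
We show by induction that $\Psi_{t_j}(\widehat\Sigma-B_j)\le h_j$. The case $j=0$ is (10).

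Under the induction hypothesis, at most $h_j^2/(t_{j+1}-t_j)^2=k_j$ eigenvalues of $\widehat\Sigma-B_j$ exceed $t_{j+1}$ in absolute value. Soft thresholding therefore writes $\widehat\Sigma-B_j$ as a matrix of norm at most $t_{j+1}$ plus an element of $h_j\mathcal Z_{k_j}$. Moreover,
$$\|B_j-\Sigma'\|_{(2k_j)}\le\sqrt{2k_j}\,(3a+a/100)+h_j\le7a\sqrt{k_j}\le L_j/4 .$$
Apply Lemma 5 with $\Delta=7a\sqrt{k_j}$ and $u=20pk_j$. Divided by $h_j$, the last two terms of (6) are at most
$$C2^je^{-cL_0(j+1)}+CL_0(j+1)2^{-j}\frac{p\sqrt{k_0}}{an\varepsilon}+C16^{-j}\frac{pk_0}{n\varepsilon}.$$
The two fractions are at most $\beta$ and $c_1$. By the choice of $L_0$, $c_1$ and $\beta$, each of the three terms is at most $1/64$ for all $j$. This completes the induction.

When $k_j=1$, we have $\|\widehat\Sigma-B_j\|\le t_j+h_j\le3a$, so $\|B_j-\Sigma'\|\le4a$. The output $\widetilde\Sigma=\bar S^{1/2}B_j\bar S^{1/2}$ has relative error at most $4Ka$. Since $n\varepsilon\ge Cp$, the failure probabilities sum to at most $10e^{-20p}\le e^{-5p}$.

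*Privacy.* If Step 1 aborts, return $I$. The first sample is used only by the subset mechanism. Given its output, the second sample is used only by pure-DP corrections whose budgets sum to at most $\varepsilon$. The samples are disjoint, so the estimator is $(\varepsilon,\varepsilon e^{-cn\varepsilon})$-DP. ∎

### A.2 Proof of Theorem 2

Since $\widetilde P-P$ has rank at most $2r$, it suffices to bound the spectral error by $C\alpha$ and rescale $\alpha$. The hypothesis gives $n\varepsilon\ge C$. We first construct an $(\varepsilon,\varepsilon e^{-cn\varepsilon})$-DP estimator. Let $C_2\ge1$ be a large constant.

*Case 1: $\alpha\ge C_2s$.* As $s^2\ge1/\theta$, we have $\theta\ge C_2^2$ and $n\ge Cp/\theta$. So Lemma 3 applies. Run the subset mechanism with the projector family and write $y=P+\tau G$. Then
$$\ell_T(G)=\langle G,D_T\rangle-\tfrac12\|D_T\|_F^2,\qquad D_T=(\widehat P_T-P)/\tau .$$
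We have $\|D_T\|_F\le C\sqrt m\rho$, $\|D_T\|_*\le\sqrt{2r}\|D_T\|_F$ and $\mathbb E\|G\|\le2\sqrt p$. Thus Lemma 2 applies with
$$\mathcal C_-=\{\|G\|\le8\sqrt p\},\qquad\mathcal C_+=\{\|G\|\le8\sqrt p+2\rho_\infty/\tau\}.$$
With probability at least $1-e^{-cn\varepsilon}$,
$$\|y-P\|\le8s\sqrt{p/m}+2\rho_\infty\le Cs\Big(1+\frac{p\sqrt r}{n\varepsilon}\Big)\le C\alpha .$$
Here we used $\sqrt{p/n}\le\sqrt{p/(n\varepsilon)}\le1+p/(n\varepsilon)$. Return a rank-$r$ projector nearest to $y$, which at most doubles the error. If the mechanism aborts, return a fixed projector.

*Case 2: $\alpha<C_2s$.* Put $a=\alpha/(4C_2s)$. Since $1/s\le\theta$, we have $a\le\min\{1,\theta\}/4\le\theta/(2+2\theta)$. Theorem 1 applies with this $a$, and Lemma 8 gives error at most $\alpha$.

*Choice of $\delta$.* If the minimum in $N(\alpha)$ is $\log(\varepsilon/\delta)$, then $\varepsilon e^{-cn\varepsilon}\le\delta$ and we are done. Otherwise $n\varepsilon\ge Cpr\log(1/\alpha)$. Round the output to a spectral $\alpha$-net of the rank-$r$ projectors. By (F3), Lemma 9 applies with $u=cn\varepsilon/2$. It gives a $(2\varepsilon,0)$-DP estimator and adds $e^{-u}$ to the failure probability. Finally, rescale $\varepsilon$. ∎

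### A.3 Proof of Theorem 3

On half of the data, use Cases 1 and 2 above to find $\widetilde P=VV^\top$, with $V^\top V=I_r$ and $\|\widetilde P-P\|\le\alpha$. Apply Theorem 1, in dimension $r$ and with $a=\alpha\lambda/(\lambda+\sigma^2)$, to the vectors $V^\top X_i$ from the other half. The sample size suffices because $1/a\le(1+s)/\alpha$. We obtain $\widetilde H$ with $\|\widetilde H-V^\top\Sigma V\|\le\kappa\alpha\lambda$.

Put $\widetilde\Sigma=\sigma^2I+V(\widetilde H-\sigma^2I_r)V^\top$. For $M=U\Lambda U^\top$, we have $\|\widetilde PM\widetilde P-M\|\le2\kappa\alpha\lambda$. Hence $\widetilde\Sigma-\Sigma$ has norm at most $3\kappa\alpha\lambda$ and rank at most $2r$.

This estimator is $(\varepsilon,\varepsilon e^{-cn\varepsilon})$-DP. Treat $\delta$ as in A.2, rounding $\widetilde\Sigma-\sigma^2I$ to an $\alpha\lambda$-net of the symmetric matrices of rank at most $r$ and norm at most $\kappa\lambda$. The failure probability is at most $2e^{-5}+Ce^{-cn\varepsilon}\le0.1$. Rescaling $\alpha$ finishes the proof. ∎

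### A.4 Proof of Theorem 4

Suppose that $\widetilde P$ has the required accuracy whenever $\Lambda=\lambda I_r$. By Hölder's inequality, $\|\widetilde P-P\|_*\le2\alpha r$ with probability at least $0.9$. Round $\widetilde P$ to a finite net to obtain $Y$ with nuclear error at most $3\alpha r$ on this event.

*The family.* Let $d=(p-r)r\ge pr/2$. For $\Gamma\in\mathbb R^{(p-r)\times r}$, let $P_\Gamma$ project onto the range of $H_\Gamma=\binom{I_r}{\Gamma}$, and put $\Sigma_\Gamma=\lambda P_\Gamma+\sigma^2I$. The derivative of $P_\Gamma$ in a direction $V$ is $A+A^\top$, where
$$A=(I-P_\Gamma)\tbinom0V H_\Gamma^{\dagger},\qquad A=AP_\Gamma,\qquad\|A\|_F\le\|V\|_F,$$
and $\dagger$ denotes the pseudoinverse. The Fisher information in that direction is
$$\tfrac12\big\|\Sigma_\Gamma^{-1/2}\lambda(A+A^\top)\Sigma_\Gamma^{-1/2}\big\|_F^2=\frac{\lambda^2\|A\|_F^2}{\sigma^2(\lambda+\sigma^2)}\le\frac{\|V\|_F^2}{s^2}.$$

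*Prior mass.* Let $\mathcal A_y=\{\Gamma:\|\Gamma\|\le1,\ \|P_\Gamma-y\|_*\le3\alpha r\}$. The identity
$$\Gamma-\Gamma'=(-\Gamma',\,I)(P_\Gamma-P_{\Gamma'})H_\Gamma$$
shows that $\mathcal A_y$ lies in a nuclear-norm ball of radius $12\alpha r$. By (F5) and (F2), this ball has volume at most $(C\alpha r\sqrt p/d)^d$. The prior density is at most $\tau^{-d}$, so we may take
$$\zeta=\Big(\frac{C_3\alpha}{\tau\sqrt p}\Big)^d .$$
If $\tau\le1/(200\sqrt p)$, then $\mathbb P(\|\Gamma\|>1)\le0.01$ by Markov's inequality. In that case $\mathbb P(\Gamma\in\mathcal A_Y)\ge0.89$.

*The first two terms.* Take $\tau=100eC_3\alpha/\sqrt p$, which is allowed for small $\alpha$. Then $e^d\zeta\le0.01$. Since $\delta\le\varepsilon/\sqrt d$, (7) gives
$$0.88\le\frac{C\alpha}{s\sqrt p}\min\Big\{\sqrt n,\ \frac{n\varepsilon}{\sqrt d}\Big\}.$$
Hence $n\ge cs^2p/\alpha^2$ and $n\ge csp\sqrt r/(\alpha\varepsilon)$.

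*The last term.* Take $\tau=1/(200\sqrt p)$, so that $\zeta\le\alpha^{d/2}$ for small $\alpha$. By (8), $e^{n\varepsilon}\ge0.44\min\{\alpha^{-d/2},\varepsilon/\delta\}$. The minimum exceeds 100 when $c$ is small. Thus $n\varepsilon\ge c\min\{pr\log(1/\alpha),\log(\varepsilon/\delta)\}$.

*The term $r$.* Suppose that $n<r$, and draw $U$ from Haar measure. Write $X_i=\sqrt\lambda\,Ug_i+\sigma z_i$ with independent standard Gaussian $g_i,z_i$. Condition on the vectors $Ug_i$, and let $P_0$ project onto their span. Conditionally, $\widetilde P$ is independent of $P$. By orthogonal invariance, the conditional mean of $P$ is
$$P_0+\frac{r-n}{p-n}(I-P_0)\preceq P_0+\tfrac12I .$$
Therefore $0.9(1-2\alpha)r\le\mathbb E\langle\widetilde P,P\rangle\le n+r/2$, and $n\ge r/4$. ∎

### A.5 Proof of Theorem 5

When $\Sigma=\lambda P+\sigma^2I$, a rank-$r$ projector nearest to $(\widetilde\Sigma-\sigma^2I)/\lambda$ has Schatten-$q$ error at most $2\alpha r^{1/q}$. Theorem 4 gives $n\ge cN(\alpha)$.

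If $r\ge2$, we follow the reduction of Cai, Xia and Zha. Take $\Sigma=\sigma^2I+\lambda\,\mathrm{diag}(I_r+P',0)$, where $P'$ is a projector of rank $\lfloor r/2\rfloor$ in $\mathbb R^r$. The last $p-r$ coordinates can be simulated. The first $r$ form a spiked model with noise variance $\lambda+\sigma^2$, whose parameter $s$ is at least 1. Theorem 4 applied to this model gives $n\ge c(r/\alpha^2+r^{3/2}/(\alpha\varepsilon))$.

If $r=1$, fix $U$ and compare $\lambda_1=\lambda$ with $\lambda_1=(1+3\alpha)\lambda$. The two output laws are at total variation distance at least $0.8$. The two laws of one observation have Kullback–Leibler divergence at most $C\alpha^2$ and total variation distance at most $C\alpha$. Pinsker's inequality gives $0.8\le C\alpha\sqrt n$. Coupling the observations and changing them one at a time gives $0.8\le Cn\alpha(e^\varepsilon-1+\delta)$. These are the two remaining terms. ∎

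## Appendix B. Proofs of Lemmas

### B.1 Proof of Lemma 1

Put $\eta=\varepsilon/3$ and $\nu=\lfloor n/8\rfloor$. For $n\varepsilon\ge C$, we have $\eta\nu/2\ge n\varepsilon/50\ge1$.

*The score.* For $\omega=(y,v)$ with $v>0$, define
$$D_X(\omega)=\min\big\{|R|:R\subset[n],\ v<f_T(y)\text{ for all }T\in\mathcal T\text{ disjoint from }R\big\}.$$
If $X,X'$ differ only at index $i$ and $R$ works for $X$, then $R\cup\{i\}$ works for $X'$. Hence $|D_X-D_{X'}|\le1$.

Let $V_k(X)$ be the Lebesgue measure of $\{D_X\le k\}$. Then $V_{k-1}(X)\le V_k(X')\le V_{k+1}(X)$. Also $V_0=\int\min_Tf_T$. If $|R|\le4\nu$, then $[n]\setminus R\in\mathcal T$, so
$$\{D_X\le4\nu\}\subset\{v<\max_Tf_T(y)\},\qquad V_{4\nu}\le\int\max_Tf_T<\infty. \tag{12}$$
Let $g(X)$ be the largest $j\in\{1,\dots,\nu\}$ with $0<V_{3\nu+j}\le e^{\eta\nu/2}V_{\nu-j}$, and let $g(X)=0$ if there is none. If $j\ge2$ qualifies for $X$, then $j-1$ qualifies for $X'$. So $|g(X)-g(X')|\le1$.

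*The algorithm.* Put
$$\varphi(j)=\frac1{1+e^{-\eta(j-\nu/2)}},\qquad\pi(j)=\frac{\varphi(j)-\varphi(0)}{1-\varphi(0)},\qquad w_X=\big(e^{-\eta D_X}-e^{-3\eta\nu}\big)_+ .$$
Abort with probability $1-\pi(g(X))$. Otherwise draw $\omega$ from the law $\mu_X$ with density $w_X/Z_X$, where $Z_X=\int w_X$, and return $y$. Since $\pi(0)=0$, we sample only when $g(X)\ge1$. In that case $Z_X\ge e^{-\eta\nu}V_{\nu-1}/2>0$.

*Privacy.* Both $\varphi$ and $1-\varphi$ change by a factor of at most $e^\eta$ per unit step. Hence, for $|j-j'|\le1$,
$$1-\pi(j)\le e^\eta(1-\pi(j')),\qquad\pi(j)\le e^\eta\pi(j')+2\eta e^{-\eta\nu/2}. \tag{13}$$
If $g(X)=0$ or $g(X')=0$, (13) already gives the required inequality. Otherwise, use
$$w_X\le e^\eta w_{X'}+2\eta e^{-3\eta\nu}\mathbf 1\{D_X\le3\nu\}.$$
Because $V_{3\nu}\le e^{\eta\nu/2}V_{\nu-1}$, the last term integrates to at most $\delta_1Z_X$, where $\delta_1=4\eta e^{-3\eta\nu/2}<1$. Exchanging $X$ and $X'$ gives $(1-\delta_1)Z_{X'}\le e^\eta Z_X$. Thus, for every event $E$,
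$$\mu_X(E)-2\delta_1\le(1-\delta_1)(\mu_X(E)-\delta_1)\le e^{2\eta}\mu_{X'}(E).$$
Together with (13), this proves $(3\eta,C\eta e^{-\eta\nu/2})$-DP, which suffices for $n\varepsilon\ge C$.

*Accuracy.* Under the hypothesis, (12) gives $g(X)=\nu$. The abort probability is then $1-\pi(\nu)=e^{-\eta\nu/2}$. Finally, $Z_X\ge V_0/2$ and $w_X\le\mathbf 1\{v<\max_Tf_T(y)\}$. Integrating over $v$ gives the density bound. ∎

### B.2 Proof of Lemma 2

Put $W=\max_T|\ell_T|$ and $w=8(b\sqrt{n\wedge d}+b^2)$. We claim that $\mathcal D=\{G\in\mathcal C_-:W\le w\}$ has measure at least $1/2$.

For $d\le n$, this follows from Markov's inequality. For $d>n$, each set $\{G\in\mathcal C_-:|\ell_T|\le4(b+b^2)\}$ has measure at least $1/2$. By (F1), $G$ is within $3\sqrt n$ of all these sets with probability at least $1-2^ne^{-9n/2}\ge3/4$. If also $G\in\mathcal C_-$, the Lipschitz condition gives $W\le w$. This proves the claim, and hence $\int\min_Tf_T\ge e^{-w}/2$.

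Let $x=\mathrm{dist}(G,\mathcal D)$. On $\mathcal C_+$ we have $2W\le2w+2bx\le2w+4b^2+x^2/4$. By (F1), $\mathbb E\,e^{x^2/4}\le2$. Cauchy–Schwarz now gives, for every Borel set $E$,
$$\int_{\{G\in E\}}\max_Tf_T\le\sqrt2\,e^{w+2b^2}\gamma(E)^{1/2}.$$
If the constant in (3) is small, then $6e^{2w+2b^2}\le e^{n\varepsilon/50}$. So Lemma 1 applies, and the output lies in $\mathcal C_+$ unless the mechanism aborts. It falls in $E$ with probability at most $e^{n\varepsilon/50}\gamma(E)^{1/2}$. For $E=\{\mathrm{dist}(G,\mathcal A)>2\sqrt{n\varepsilon}\}$, (F1) gives $\gamma(E)\le e^{-2n\varepsilon}$. ∎

### B.3 Proof of Lemma 3

Let $U_\perp$ complete $U$ to an orthogonal matrix. The matrices $A=U^\top X$ and $E=U_\perp^\top X$ are independent, and $E/\sigma$ is standard Gaussian. By Lemma 7, (F1) and (F2), with probability at least $1-e^{-cn}$,
$$A_TA_T^\top\succeq gI\ \text{ for all }T,\qquad\|E\|^2\le C\sigma^2(n+p)\le g/2,\qquad\text{where }g=c\lambda n .$$
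Put
$$O_T=A_T^\top(A_TA_T^\top)^{-1/2},\qquad\Gamma_T=E_TO_T(A_TA_T^\top)^{-1/2}.$$
Given $A$, the matrix $E_TO_T/\sigma$ is a $(p-r)\times r$ standard Gaussian matrix. By (F1) and a union bound, all these matrices have Frobenius norm at most $\sqrt{pr}+2\sqrt n$, except with probability $2^ne^{-2n}$. Since $\theta^{-1/2}\le s$,
$$\|\Gamma_T\|_F\le Cs\rho,\qquad\|\Gamma_T\|\le Cs\big(1+\sqrt{p/n}\big).$$

Write $X_TX_T^\top=H_1+H_2$, where $H_1=X_TO_TO_T^\top X_T^\top$. The range of $H_1$ is that of $U+U_\perp\Gamma_T$, and its $r$ nonzero eigenvalues are at least $g$. Also $H_2P=0$ and $0\preceq H_2\preceq(g/2)I$. By Weyl's inequality, the eigenvalues of $H_1+H_2$ after the first $r$ lie in $[0,g/2]$.

Let $V$ be an orthonormal basis of the range of $H_1$. For $q\in\{2,\infty\}$, we have $\|(I-P)V\|_q\le\|\Gamma_T\|_q$. The Davis–Kahan theorem gives
$$\|(I-\widehat P_T)V\|_q\le\frac{\|H_2V\|_q}{g/2}=\frac{\|H_2(I-P)V\|_q}{g/2}\le\|\Gamma_T\|_q .$$
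By the triangle inequality, $\|\widehat P_T-P\|_q\le C\|\Gamma_T\|_q$. ∎

### B.4 Proof of Lemma 4

On the event of Lemma 7, $S=\Sigma$ satisfies (4) for all $T$. The inequalities are strict, so some term of the dense sequence satisfies them too, and hence so does $S_T$.

Comparing both $S_T$ and $\Sigma$ with $\widehat\Sigma_T$ gives $K_1^{-1}\Sigma\preceq S_T\preceq K_1\Sigma$. The matrix $R_T=\Sigma^{-1/2}(S_T-\Sigma)\Sigma^{-1/2}$ has rank at most $2r$. Adding and subtracting $\widehat\Sigma_T$ gives
$$\|R_T\|_F=\|R_T\|_{(2r)}\le\big(\|\Sigma^{-1/2}S_T^{1/2}\|^2+1\big)\,2K_0\rho\le C\rho .$$
Finally, $\Delta_T=(I+R_T)^{-1}R_T$ and $\|(I+R_T)^{-1}\|\le K_1$. ∎

### B.5 Proof of Lemma 5

Changing one record changes every $F(Z)$, and hence $Q$, by at most $2L/n$. The procedure is therefore the exponential mechanism of McSherry and Talwar (2007). It is $(\eta,0)$-DP, and with probability at least $1-e^{-u}$ it returns $B'$ with
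$$Q(B')\le\min Q+4L(Cpk+u)/(n\eta).$$

For every candidate $B'$, at most $2k$ singular values of $\widehat\Sigma-B'$ exceed $t$. By von Neumann's trace inequality,
$$\Psi_t(\widehat\Sigma-B')=\sup_{Z\in\mathcal Z_{2k}}\big\{\langle\widehat\Sigma-B',Z\rangle-t\|Z\|_*\big\}.$$
Some candidate has $\Psi_t\le h/64$. It therefore suffices to prove that
$$\sup_{Z\in\mathcal Z_{2k}}|F(Z)-\langle\widehat\Sigma,Z\rangle|\le Ce^{-cL}\big(\Delta+\sqrt{pk/n}\big)+Cpk/n. \tag{14}$$
Write $\mathbb E_n$ for the empirical mean and $\mathbb E_S$ for the mean under $\mathcal N(0,S)$. Then
$$F(Z)-\langle\widehat\Sigma,Z\rangle=(\mathbb E_{B^+}-\mathbb E_\Sigma)g_Z-(\mathbb E_n-\mathbb E_\Sigma)g_Z .$$
We use the standard fact that, for $x\sim\mathcal N(0,S)$ with $S\preceq KI$, the centered form $x^\top Zx-\langle S,Z\rangle$ has $L^j$ norm at most $Cj\|Z\|_F$ for all $j\ge1$. In particular, it has exponential tails.

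*The bias.* By Mirsky's inequality, $\|B^+-B\|_{(2k)}\le\|\Sigma-B\|_{(2k)}\le\Delta$. Every $S$ on the segment from $\Sigma$ to $B^+$ thus satisfies $|\langle S-B,Z\rangle|\le L/4$. So $|g_Z|\le(|x^\top Zx-\langle S,Z\rangle|-3L/4)_+$, and $\mathbb E_Sg_Z^2\le Ce^{-cL}$.

The function $g_Z$ depends only on the projection of $x$ onto the range of $Z$, which has dimension at most $2k$. Along the segment, the score of this projection has variance at most $K^2\|B^+-\Sigma\|_{(2k)}^2/2\le2K^2\Delta^2$. Differentiating $\mathbb E_Sg_Z$ along the segment and applying Cauchy–Schwarz gives
$$|(\mathbb E_{B^+}-\mathbb E_\Sigma)g_Z|\le Ce^{-cL}\Delta .$$

*The fluctuation.* Put $q_Z=x^\top Zx-\langle\Sigma,Z\rangle$ and $\chi_Z=(q_Z-L/2)_+$. For some $v_1,v_2\in[3L/4,5L/4]$,
$$g_Z=(q_Z-v_1)_+-(q_{-Z}-v_2)_+,\qquad\text{and}\qquad(q_Z-v)_+=\frac{2v}L\,\chi_{LZ/(2v)} .$$
It is therefore enough to bound $\sup_{Z\in\mathcal Z_{2k}}|(\mathbb E_n-\mathbb E_\Sigma)\chi_Z|$, which does not involve $B$.

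We have $|\chi_Z-\chi_{Z'}|\le|q_{Z-Z'}|\,\mathbf 1\{q_Z\vee q_{Z'}>L/2\}$. By Cauchy–Schwarz,
$$\mathbb E|\chi_Z-\chi_{Z'}|^j\le(Cj\|Z-Z'\|_F)^je^{-cL}\qquad(j\ge2).$$
Bernstein's inequality gives, with probability at least $1-2e^{-z}$,
$$|(\mathbb E_n-\mathbb E_\Sigma)(\chi_Z-\chi_{Z'})|\le C\|Z-Z'\|_F\big(e^{-cL}\sqrt{z/n}+z/n\big).$$
Chain from $\chi_0=0$ along $2^{-l}$-nets of $\mathcal Z_{2k}$, $l\ge1$. By (F3), level $l$ has at most $e^{Clpk}$ links, each of length at most $3\cdot2^{-l}$. Take $z=C'lpk$ with $C'$ large, and sum over $l$. With probability at least $1-e^{-20pk}$, the supremum is at most $C(e^{-cL}\sqrt{pk/n}+pk/n)$. This proves (14). ∎

### B.6 Proof of Lemma 6

Let $p_\Gamma(y)=\mathbb P(Y=y\mid\Gamma)$. Fix $\Gamma$, let $\xi_i$ be the score of $X_i$, and let $e_y$ be a unit vector in the direction of $\nabla_\Gamma p_\Gamma(y)$. Then
$$\mathcal J(\Gamma):=\sum_y\|\nabla_\Gamma p_\Gamma(y)\|=\sum_i\mathbb E\langle e_Y,\xi_i\rangle\le\mathbb E\Big\|\sum_i\xi_i\Big\|\le\frac{\sqrt{nd}}s .$$

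For a second bound, let $Y'$ be the output after $X_i$ is replaced by an independent copy. Given both data sets, the laws $\mu,\mu'$ of $Y,Y'$ satisfy $|\mu(y)-\mu'(y)|\le(e^\varepsilon-1)\mu'(y)+z_y$, with $z_y\ge0$ and $\sum_yz_y\le2\delta$. Since $Y'$ is independent of $\xi_i$, we have $\mathbb E\langle e_{Y'},\xi_i\rangle=0$. Therefore
$$\mathbb E\langle e_Y,\xi_i\rangle\le2\varepsilon\,\mathbb E|\langle e_{Y'},\xi_i\rangle|+2\delta\,\mathbb E\|\xi_i\|\le2(\varepsilon+\delta\sqrt d)/s,$$
and $\mathcal J(\Gamma)\le2n(\varepsilon+\delta\sqrt d)/s$.

Let $f_y$ be the posterior density of $\Gamma/\tau$ with respect to $\gamma$. For $t\ge e^d$, we have $\gamma\{f_y>t\}\le e^{-d}$. By (F4),
$$\int\|\nabla f_y\|\,d\gamma\ge c\sqrt d\int(f_y-e^d)_+\,d\gamma\ge c\sqrt d\,\big(\mathbb P(\Gamma\in\mathcal A_y\mid Y=y)-e^d\zeta\big).$$
Averaged over $Y$, the left side equals $\tau\,\mathbb E\mathcal J(\Gamma)$. This proves (7).

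For (8), let $Y_0$ be the output on a fixed data set. Group privacy gives $\mathbb P(Y\in E\mid\Gamma)\le e^{n\varepsilon}(\mathbb P(Y_0\in E)+\delta/\varepsilon)$. Take $E=\{y:\Gamma\in\mathcal A_y\}$ and average over $\Gamma$. ∎

## Appendix C. Proofs of Technical Lemmas

**Proof of Lemma 7.** The slabs $\{x:|\langle x,v\rangle|<0.1\}$, $\|v\|=1$, have VC dimension $O(d)$ and Gaussian measure below $0.08$. By the VC inequality, with probability at least $1-e^{-cn}$, each slab contains at most $0.2n$ columns of $G$. Every $T\in\mathcal T$ then has at least $0.3n$ columns outside each slab, so $W_T\succeq0.003I$.

By (F1), (F2) and a union bound, except with probability $2^ne^{-2n}$, every $G_T$ equals $G_0+H$ with $\|G_0G_0^\top/|T|-I\|\le C\sqrt{d/n}$ and $\|H\|_F\le2\sqrt n$. Expanding the product writes $W_T-I$ as a matrix of spectral norm at most $C\sqrt{d/n}$ plus one of Frobenius norm at most $C$. This gives both upper bounds. ∎

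**Proof of Lemma 8.** Scale so that $\sigma=1$, and write $\widetilde\Sigma-\Sigma=\Sigma^{1/2}E\Sigma^{1/2}$ with $\|E\|\le a$. Let $\widetilde U,\widetilde D$ be the top $r$ eigenvectors and eigenvalues of $\widetilde\Sigma$. Then $\widetilde D\succeq(1-a)(1+\theta)I\succeq(1+\theta/2)I$ and $\widetilde U^\top\Sigma\widetilde U\preceq2\widetilde D$. Since $U_\perp^\top\Sigma=U_\perp^\top$,
$$U_\perp^\top\widetilde U=U_\perp^\top E\,\big(\Sigma^{1/2}\widetilde U\widetilde D^{-1/2}\big)\,\widetilde D^{1/2}(\widetilde D-I)^{-1}.$$
The function $\sqrt x/(x-1)$ decreases for $x>1$. So $\|U_\perp^\top\widetilde U\|\le\sqrt2\,a\sqrt{1+\theta/2}\,/(\theta/2)\le3as$. ∎

**Proof of Lemma 9.** After mixing, the algorithm is still $(\varepsilon,\varepsilon e^{-2u})$-DP, and every output has probability at least $e^{-2u}$. The probabilities of an output on neighboring data sets therefore have ratio at most $e^\varepsilon+\varepsilon\le e^{2\varepsilon}$. ∎
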